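# A short proof of compactness for non-local unregularized gradient flow lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the compactness theorems of Albers, Frauenfelder and Schlenk for flow lines of unregularized vector fields. We show that, at interior times, the $H_1$-distance between two bounded flow lines is at most a constant times the square root of their $H_0$-distance. Compactness then follows from the Arzelà–Ascoli theorem. The proof uses one minimization and a scalar linear ODE. It needs no regularity theory and none of the original hypotheses on the level $H_2$.

## 1. Setting and results

Let $(\lambda_j)_{j\in\mathbb N}$ be nonzero real numbers with $|\lambda_j|\to\infty$. In the notation of [1], $\lambda_j=\zeta(j)\sqrt{f(j)}$. Let $H_k$ be the Hilbert space of real sequences with
$$\|x\|_k^2=\sum_j|\lambda_j|^{2k}x_j^2<\infty .$$
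Put $(Fx)_j=\lambda_jx_j$, so that $\|x\|_1=\|Fx\|_0$. The ball $B_R=\{x:\|x\|_1\le R\}$ is compact in $H_0$, because it is closed, bounded and has uniformly small tails.

Throughout, $V:H_1\to H_0$ is continuous and differentiable. For each $x\in H_1$ we are given bounded operators $\Phi(x),P(x)$ on $H_0$ and a bounded bilinear map $D\Phi(x):H_0\times H_0\to H_0$, subject to the following conditions.

- **(A1)** $\Phi(x)$ is an isomorphism of $H_0$ and restricts to an isomorphism of $H_1$. For $v\in H_0$, the map $x\mapsto\Phi(x)v$ is differentiable from $H_1$ to $H_0$, with derivative $h\mapsto D\Phi(x)(h,v)$.
- **(A2)** The vectors $\Phi(x)v$, $P(x)v$, $D\Phi(x)(h,v)\in H_0$ depend continuously on $(x,h,v)\in H_1\times H_0\times H_0$.
- **(A3)** $\Phi(x)DV(x)=(F+P(x))\Phi(x)$ on $H_1$.
- **(A4)** For $x$ in any ball $B_R$, the norms of $\Phi(x)^{\pm1}$ on $H_0$ and $H_1$, and those of $P(x)$ and $D\Phi(x)$ on $H_0$, are uniformly bounded.

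These conditions are contained in the axioms $(\Phi1)$–$(\Phi6)$, $(\mathcal V2)$ and the first half of $(\mathcal V3)$ of [1]. So they hold for every *unregularized vector field* in the sense of [1], with $\Phi$ its moving frame.

A *solution* on $I_T=(-T,T)$ is a map $w$, continuous into $H_1$ and continuously differentiable into $H_0$, with
$$w'=V(w).$$
Solutions *converge locally* if they converge in $C^0(J,H_1)\cap C^1(J,H_0)$ for every compact interval $J\subset I_T$.

**Theorem 1** (cf. [1, Theorem 2.4]). *Every sequence of solutions $w_\nu:I_T\to B_R$ has a subsequence that converges locally to a solution $w:I_T\to B_R$.*

**Theorem 2** (cf. [1, Theorem 2.5]). *Suppose that $\Phi\equiv\mathrm{id}$ and that, for some $b>0$ and all $x\in H_1$,*
$$\|P(x)\|_{\mathcal L(H_0)}\le b,\qquad \|x\|_1\le b\,(\|V(x)\|_0+1).$$
*Then every sequence of solutions with $\|w_\nu'\|_{L^2(I_T,H_0)}\le\kappa$ has a subsequence that converges locally to a solution.*

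Theorem 2 covers all *elementary* vector fields of [1]. Both theorems follow from a new estimate.

**Theorem 3.** *For $R,d>0$ there is a constant $C$ such that any two solutions $u,w:I_T\to B_R$ satisfy*
$$\|u(s)-w(s)\|_1+\|u'(s)-w'(s)\|_0\le C\,\|u(s)-w(s)\|_0^{1/2}\qquad\text{for }|s|<T-d .$$

**The mode of convergence.** The statements in [1] speak of convergence "in the Banach space $C^0(I_T,H_1)\cap C^1(I_T,H_0)$". The proof there is a diagonal argument over $T'<T$, which gives local convergence. The statements must be read in this way, because uniform convergence on all of $I_T$ is false.

Indeed, take the elementary field $V=F$, let $e_\nu$ be the standard basis vectors, and put
$$w_\nu(s)=|\lambda_\nu|^{-1}e^{\lambda_\nu s-|\lambda_\nu|T}e_\nu .$$
These are solutions with $\|w_\nu(s)\|_1=\|w_\nu'(s)\|_0\le e^{-|\lambda_\nu|(T-|s|)}$. They satisfy the hypotheses of both theorems of [1] and tend to $0$ pointwise. Yet $\sup_{I_T}\|w_\nu\|_1=1$ for every $\nu$. Section 4 gives a condition under which convergence is uniform up to the ends.

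## 2. Previous work and what is new

The compactness theorems are due to Albers, Frauenfelder and Schlenk [1]. All references are to the arXiv version of that paper. To my knowledge theirs is the only previous proof. It builds on Robbin and Salamon [6] and has two parts.

1. A regularity theorem [1, Lemma 3.1] bounds solutions in $\bigcap_{k=0}^2W^{k,2}(I_{T'},H_{2-k})$. Its proof uses three mollification arguments, an $L^2$ estimate for $\partial_s-F$, weak compactness, and the hypothesis $\|x\|_2\le c_1(\|V(x)\|_1+1)$.
2. A compact embedding theorem [1, Lemma 3.5] for these vector-valued Sobolev spaces gives the subsequence.

Theorem 2 takes a further round of regularity estimates [1, Lemmas 4.2 and 4.3]. The embedding is of Aubin–Lions–Simon type [7], and Frauenfelder and Weber [4] treat related embeddings on the real line. Quoting such a result would shorten part 2 but leave part 1 untouched.

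What is new here is the following.

- **Both parts are eliminated.** We use no mollifiers, cutoffs, weak derivatives or Sobolev spaces. The only compactness theorem we need is Arzelà–Ascoli.
- **There are fewer hypotheses.** We drop $V\in C^0(H_2,H_1)$ and the $H_2$-inequalities in $(\mathcal V3)$ and $(\mathcal V3')$. This also avoids a delicate point. In [1] these inequalities are assumed only for $x\in H_2$, and they are applied to $w(s)$ without a check that $w(s)\in H_2$.
- **The conclusion is quantitative**, by Theorem 3.

Three ideas are borrowed. The variable $\xi=\Phi(w)w'$ and its equation come from [1, Claim 3.2], and we rederive the equation in a few lines. Integrating positive and negative modes in opposite time directions is the classical Lyapunov–Perron device; see [5, Proposition 3.4] for its use in a semilinear compactness proof. The penalized minimization in Lemma 4 follows the method of Ekeland [3] as used for error bounds [2]. No result from these papers is assumed.

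## 3. The proof

We study the map
$$G:H_1\to H_0,\qquad G(x)=\Phi(x)V(x).$$
We show that its low modes are Lipschitz for the $H_0$-distance, that it controls the $H_1$-distance, and that its high modes are small along solutions.

For $\Lambda\ge0$, let $\pi_\Lambda$, $\pi_\Lambda^+$, $\pi_\Lambda^-$ be the projections onto the coordinates with $|\lambda_j|\le\Lambda$, $\lambda_j>\Lambda$, $\lambda_j<-\Lambda$, respectively. Their sum is the identity.

### 3.1 A mean value formula

By (A3) and (A4), $DV=\Phi^{-1}(F+P)\Phi$ is bounded in $\mathcal L(H_1,H_0)$ on each ball. Hence $V:H_1\to H_0$ is Lipschitz and bounded on each ball. Define
$$Q(x)h=P(x)\Phi(x)h+D\Phi(x)(h,V(x)).$$
This is a continuous $H_0$-valued function of $(x,h)\in H_1\times H_0$, and $\|Q(x)\|_{\mathcal L(H_0)}$ is bounded on each ball.

For $x,h\in H_1$ write
$$G(x+th)-G(x)=\Phi(x+th)\bigl(V(x+th)-V(x)\bigr)+\bigl(\Phi(x+th)-\Phi(x)\bigr)V(x).$$
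Dividing by $t$ and using (A1)–(A3) gives, in $H_0$,
$$\frac{d}{dt}\Big|_{t=0}G(x+th)=F\Phi(x)h+Q(x)h. \tag{1}$$
Integrate each coordinate along the segment from $x$ to $y=x+h$. This yields
$$G(y)-G(x)=Fz+r,\qquad z=\int_0^1\Phi(x+th)h\,dt,\quad r=\int_0^1Q(x+th)h\,dt. \tag{2}$$
The integrals are taken in $H_0$. Since (2) shows that $Fz\in H_0$, we have $z\in H_1$.

Now fix $R$. Choose $c\ge1$ that bounds $\|V(x)\|_0$, $\|Q(x)\|_{\mathcal L(H_0)}$ and all the norms in (A4) for $x\in B_{R+1}$. For $x,y\in B_{R+1}$ we then have
$$\|z\|_0\le c\|h\|_0,\qquad \|r\|_0\le c\|h\|_0,\qquad \|z-\Phi(x)h\|_0\le c\|h\|_0^2. \tag{3}$$
The last bound holds because $t\mapsto\Phi(x+th)h$ has derivative $D\Phi(x+th)(h,h)$. From (2) and (3) we get the low-mode estimate
$$\|\pi_\Lambda(G(y)-G(x))\|_0\le c(\Lambda+1)\|y-x\|_0\qquad(x,y\in B_{R+1}). \tag{4}$$

### 3.2 The map $G$ controls the $H_1$-distance

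**Lemma 4.** *There is a constant $C_R$ such that, for all $x,y\in B_R$,*
$$\|y-x\|_1\le C_R\bigl(\|G(y)-G(x)\|_0+\|y-x\|_0\bigr).$$

For the trivial frame this is immediate from (2), since then $z=h$. In general we use $z$ to construct a descent direction.

*Proof.* Fix $x,y\in B_R$. For $m\in B_{R+1}$ put
$$\varphi(m)=\|G(y)-G(m)\|_0+6c^3\|y-m\|_0,\qquad \psi(m)=\|m-x\|_1+4c\,\varphi(m).$$
It suffices to bound $\|y-x\|_1$ by a fixed multiple of $\psi(x)=4c\,\varphi(x)$. If $\psi(x)\ge1$, then $\|y-x\|_1\le2R\,\psi(x)$. So assume $\psi(x)<1$.

Give $B_{R+1}$ the $H_0$-topology, in which it is compact. The functions $m\mapsto\|\pi_\Lambda(m-x)\|_1$ and $m\mapsto\|\pi_\Lambda(G(y)-G(m))\|_0$ are continuous, the latter by (4). Taking suprema over $\Lambda$ shows that $\psi$ is lower semicontinuous. Hence $\psi$ has a minimizer $m$. From $\psi(m)\le\psi(x)<1$ we get
$$\|m\|_1<R+1,\qquad\varphi(m)<1 .$$

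We claim that $m=y$. Let $h=y-m$, and write $G(y)-G(m)=Fz+r$ as in (2). Put $v=\Phi(m)^{-1}z\in H_1$. By (3),
$$\|v\|_1\le c\|Fz\|_0\le c\,\varphi(m),\qquad \|h-v\|_0\le c^2\|h\|_0^2,\qquad \|r-Q(m)v\|_0\le2c^3\|h\|_0 .$$
For small $t>0$ the point $m+tv$ lies in $B_{R+1}$. By (1), the derivative of $G$ at $m$ in the direction $v$ is $Fz+Q(m)v$. Therefore
$$
\begin{aligned}
G(y)-G(m+tv)&=(1-t)\bigl(G(y)-G(m)\bigr)+t\bigl(r-Q(m)v\bigr)+o(t),\\
y-(m+tv)&=(1-t)h+t(h-v).
\end{aligned}
$$
Take norms and use $6c^3\|h\|_0\le\varphi(m)<1$:
$$\varphi(m+tv)\le(1-t)\varphi(m)+t(2c^3+c^2)\|h\|_0+o(t)\le\bigl(1-\tfrac t2\bigr)\varphi(m)+o(t).$$
Since $m$ minimizes $\psi$,
$$0\le\psi(m+tv)-\psi(m)\le t\|v\|_1-2ct\,\varphi(m)+o(t)\le-ct\,\varphi(m)+o(t).$$
Thus $\varphi(m)=0$, which means $m=y$. Consequently $\|y-x\|_1=\psi(y)\le\psi(x)$. ∎

### 3.3 High modes along a solution

**Lemma 5.** *Let $w$ be a solution. Put $\xi=G(w)=\Phi(w)w'$ and $g=Q(w)w'$. For either sign, if $\Lambda,t\ge0$ and $s,\,s\pm t\in I_T$, then*
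$$\|\pi^\pm_\Lambda\xi(s)\|_0\le e^{-\Lambda t}\|\pi_\Lambda^\pm\xi(s\pm t)\|_0+\int_0^te^{-\Lambda\sigma}\|g(s\pm\sigma)\|_0\,d\sigma .$$

*Proof.* Both $\xi$ and $g$ are continuous into $H_0$. Apply (2) with $x=w(s)$ and $y=w(s+\varepsilon)$. As $\varepsilon\to0$, we have $h\to0$ in $H_1$ and $h/\varepsilon\to w'(s)$ in $H_0$. The joint continuity of $\Phi$ and $Q$ gives $z/\varepsilon\to\xi(s)$ and $r/\varepsilon\to g(s)$ in $H_0$. So each coordinate of $\xi$ satisfies
$$\xi_j'=\lambda_j\xi_j+g_j .$$
For $\pm\lambda_j>0$, solving this scalar equation gives
$$\xi_j(s)=e^{-|\lambda_j|t}\xi_j(s\pm t)\mp\int_0^te^{-|\lambda_j|\sigma}g_j(s\pm\sigma)\,d\sigma .$$
Take the $\ell^2$-norm over the indices with $\pm\lambda_j>\Lambda$ and apply the triangle inequality. ∎

### 3.4 Proofs of the theorems

*Proof of Theorem 3.* For a solution $w$ with values in $B_R$, both $\|\xi\|_0$ and $\|g\|_0$ are at most $c^2$. Let $|s|<T-d$ and $\Lambda>0$. Lemma 5 with $t=d$ gives
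$$\|(1-\pi_\Lambda)G(w(s))\|_0\le2c^2\Bigl(e^{-\Lambda d}+\frac1\Lambda\Bigr)\le\frac{2c^2(1+1/d)}{\Lambda}.$$
The same holds for $u$. Put $\delta=\|u(s)-w(s)\|_0$; we may assume $\delta>0$. Adding the low-mode estimate (4) gives
$$\|G(u(s))-G(w(s))\|_0\le c(\Lambda+1)\delta+\frac{4c^2(1+1/d)}{\Lambda}.$$
Choose $\Lambda=\delta^{-1/2}$. Since $\delta$ is at most the $H_0$-diameter of $B_R$, Lemma 4 yields $\|u(s)-w(s)\|_1\le C\delta^{1/2}$. The bound on $u'-w'=V(u)-V(w)$ follows because $V$ is Lipschitz on $B_R$. ∎

*Proof of Theorem 1.* As maps into $H_0$, the $w_\nu$ are $c$-Lipschitz and take values in the compact set $B_R$. By Arzelà–Ascoli, a subsequence converges in $H_0$, uniformly on $I_T$, to a map $w:I_T\to B_R$. By Theorem 3, this subsequence is Cauchy in $C^0(J,H_1)\cap C^1(J,H_0)$ for every compact interval $J\subset I_T$. So it converges locally, and $w'=V(w)$ by continuity of $V$. ∎

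*Proof of Theorem 2.* Let $w=w_\nu$. Here $\xi=w'$ and $g=P(w)w'$. Let $0<d<T$, $|s|<T-d$ and $0\le t\le d$. Lemma 5 with $\Lambda=0$ and the Cauchy–Schwarz inequality give
$$\|\pi_0^\pm w'(s)\|_0\le\|w'(s\pm t)\|_0+b\kappa\sqrt d .$$
Average over $t\in[0,d]$, use Cauchy–Schwarz again, and add the two signs. Since $\pi_0=0$, we obtain
$$\|w'(s)\|_0\le2\kappa\bigl(d^{-1/2}+b\,d^{1/2}\bigr).$$
By hypothesis $\|w(s)\|_1\le b(\|w'(s)\|_0+1)$, so all the $w_\nu$ map $I_{T-d}$ into one ball of $H_1$. Apply Theorem 1 on $I_{T-d}$ and take a diagonal subsequence as $d\to0$. ∎

## 4. Two remarks

**Convergence up to the ends.** In Theorem 1, suppose that each $w_\nu$ extends continuously to a map $[-T,T]\to H_1$. Suppose also that the end values $w_\nu(\pm T)$ lie in a compact subset of $H_1$. Then the subsequence converges in $C^0(I_T,H_1)\cap C^1(I_T,H_0)$, uniformly on the whole interval.

To see this, let $s\pm t\to\pm T$ in Lemma 5:
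$$\|\pi_\Lambda^\pm G(w_\nu(s))\|_0\le\|\pi_\Lambda^\pm G(w_\nu(\pm T))\|_0+c^2/\Lambda .$$
The points $G(w_\nu(\pm T))$ lie in a compact subset of $H_0$. So the right side tends to $0$ as $\Lambda\to\infty$, uniformly in $\nu$. Together with (4), this shows that $G(w_\nu)$ is uniformly Cauchy along the subsequence. Lemma 4 and the Lipschitz property of $V$ finish the argument.

**Compactness does not depend on $H_2$-regularity.** Take $a\in H_0\setminus H_1$ and $V(x)=Fx-a$. Conditions (A1)–(A4) hold with $\Phi=\mathrm{id}$ and $P=0$, so Theorems 1–3 apply. But the constant solution $w=F^{-1}a$ does not lie in $H_2$. Thus the regularity statement on which the proof in [1] rests is false under our weaker hypotheses, while compactness still holds.

## References

[1] P. Albers, U. Frauenfelder, F. Schlenk, *A compactness result for non-local unregularized gradient flow lines*, J. Fixed Point Theory Appl. 21 (2019), article 34. arXiv:1802.07445.

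[2] D. Azé, J.-N. Corvellec, *Characterizations of error bounds for lower semicontinuous functions on metric spaces*, ESAIM Control Optim. Calc. Var. 10 (2004), 409–425.

[3] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.

[4] U. Frauenfelder, J. Weber, *The shift map on Floer trajectory spaces*, arXiv:1803.03826.

[5] A. Maalaoui, V. Martino, *The Rabinowitz–Floer homology for a class of semilinear problems and applications*, arXiv:1503.02418.

[6] J. Robbin, D. Salamon, *The spectral flow and the Maslov index*, Bull. London Math. Soc. 27 (1995), 1–33.

[7] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. (4) 146 (1987), 65–96.
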